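\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Flags}{\mathcal{F}\ell ags}

\begin{document}

\title[Cohomological rigidity of Hessenberg varieties]{Cohomological rigidity of regular nilpotent Hessenberg varieties in Lie type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two regular nilpotent Hessenberg varieties of type A with isomorphic integral cohomology rings are isomorphic as varieties. This classifies all of them up to homotopy equivalence. For indecomposable varieties other than the Peterson varieties, we show moreover that every isomorphism of cohomology rings is, up to sign, a permutation of the tautological Chern classes. The method also classifies the regular semisimple Hessenberg varieties whose graph is $2$-connected. Finally, we answer a question of Abe, Harada, Horiguchi and Masuda about the ring of Mbirika and Tymoczko. That ring and the cohomology ring are fibers of an explicit flat family of complete intersections, and they are isomorphic exactly for products of flag varieties.
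\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Abe, Harada, Horiguchi and Masuda \cite{AHHM0,AHHM} found generators and relations for the rational cohomology ring of every regular nilpotent Hessenberg variety $\Hess(h)$ of type A. Their presentation was extended to all Lie types in \cite{AHMMS}, and additive bases were constructed in \cite{ENHT,HHMPT}. In this paper we ask the converse question: how much of the variety does the ring remember? Our answer is that, with integer coefficients, it remembers the variety up to isomorphism.

In toric topology such questions are called cohomological rigidity problems \cite{MS}. The closest earlier theorem that we know is due to Develin, Martin and Reiner \cite{DMR}, who classified Ding's smooth Schubert varieties by their integral cohomology rings. Ding's varieties have the same Betti numbers as the varieties $\Hess(h)$, but they are towers of projective bundles, whereas $\Hess(h)$ is usually singular. Richmond and Slofstra \cite{RS} recover an arbitrary Schubert variety from its cohomology ring together with the Schubert basis. In our theorem no basis is given.

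We also treat the first open question of \cite{AHHM0}, which asks how $H^*(\Hess(h);\Q)$ is related to a ring introduced by Mbirika and Tymoczko \cite{MT}. The two rings were known to differ for Peterson varieties and in three further cases with $n=4$ \cite{AHHM0}; a similar example for inversion arrangements appears in \cite{AMMN}. We settle the comparison for every $h$.

We should be plain about the scope of these results. Much of the interest in Hessenberg cohomology comes from positivity conjectures for symmetric functions, among which Haiman's conjecture \cite{Haiman} remains open; see \cite{McNulty} for hook shapes. We do not settle that conjecture, and nothing below bears on it. Our classification of regular \emph{semisimple} Hessenberg varieties is also only partial.

Three of our tools have precedents. The use of the invariant quadratic form to control automorphisms is classical for flag manifolds, see e.g.\ \cite{Papadima}. The new difficulty is that $H^*(\Hess(h))$ can have many quadratic relations, among which this form must be recognized. In Section~\ref{sec:edges} we use divided symmetrization over trees \cite{Postnikov,Petrov}. In Section~\ref{sec:MT} we distinguish rings by orders of nilpotence of linear forms, as in \cite{DMR}.

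\section{Background on Hessenberg varieties}\label{sec:background}

Write $[n]=\{1,\dots,n\}$. A \textbf{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\ge i$. For a linear operator $X$ on $\C^n$ put
\[
\Hess(X,h)=\{V_\bullet\in\Flags(\C^n)\mid XV_i\subseteq V_{h(i)}\text{ for all }i\}.
\]
We abbreviate $\Hess(N,h)$ to $\Hess(h)$, where $N$ is the upper triangular nilpotent Jordan block. The letter $S$ denotes a diagonal matrix with distinct eigenvalues.

The \textbf{graph} $G_h$ has vertex set $[n]$ and edges $\{i,j\}$ for $i<j\le h(i)$. We call $h$ \textbf{connected} if $G_h$ is, that is, if $h(i)>i$ for $i<n$. We call $h$ \textbf{Peterson} if $G_h$ is a path. Reversing the order of the vertices of $G_h$ gives the graph of another Hessenberg function $h^t$. Taking annihilators of flags gives $\Hess(h)\cong\Hess(h^t)$ and $\Hess(S,h)\cong\Hess(S,h^t)$.

If $h(j)=j$, then $V_j$ is forced to be the unique $N$-stable subspace of dimension $j$. Hence
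\begin{equation}\label{eq:product}
\Hess(h)\cong\prod_c\Hess(h_c),
\end{equation}
where the $h_c$ are the connected Hessenberg functions given by the components of $G_h$. Isolated vertices contribute points.

The graphs $G_h$ are the proper interval graphs. In the connected case, the vertex order exhibiting this is unique up to reversal and up to permuting vertices with equal closed neighborhoods \cite{DHH}. Therefore
\begin{equation}\label{eq:graphs}
\text{for connected }h,h':\qquad G_h\cong G_{h'}\iff h'\in\{h,h^t\}.
\end{equation}

Let $x_i$ be the first Chern class of $V_i/V_{i-1}$. We give $x_i$ degree $1$, and all ring isomorphisms are understood to be graded. Put
\[
C=H^*(\Flags(\C^n);\Q),\qquad A_h=H^*(\Hess(h);\Q),\qquad
f_{i,j}=\sum_{k=1}^jx_k\prod_{l=j+1}^i(x_k-x_l).
\]
Thus $C$ is the quotient of $\Q[x_1,\dots,x_n]$ by the symmetric polynomials of positive degree.

\begin{theo}[{\cite[Theorems A and B]{AHHM}}]\label{theo:AHHM}
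The restriction $C\to A_h$ is surjective, and
\[
A_h=\Q[x_1,\dots,x_n]/(f_{h(j),j}\mid 1\le j\le n).
\]
The restriction $C\to H^*(\Hess(S,h);\Q)$ induces an isomorphism from $A_h$ onto the ring of invariants of Tymoczko's $S_n$-action.
\end{theo}

In particular $A_h$ is a complete intersection with Hilbert series $\prod_j(1+s+\dots+s^{h(j)-j})$, and its top degree is the number of edges of $G_h$.

The class of $\Hess(S,h)$ in $C$ is $\pm\beta_h$, where $\beta_h=\prod_{j>h(i)}(x_i-x_j)$ \cite{AT}. The Poincar\'e pairing of this smooth variety is $S_n$-invariant, so it is nondegenerate on the invariants. Consequently
\begin{equation}\label{eq:ann}
A_h=C/\Ann(\beta_h);
\end{equation}
see also \cite{AHMMS}. The product $\beta_h$ runs over the non-edges of $G_h$.

Finally, set
\[
\omega_i=x_1+\dots+x_i,\qquad \alpha_i=x_i-x_{i+1}=2\omega_i-\omega_{i-1}-\omega_{i+1},\qquad \omega_0=\omega_n=0.
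\]
The variety $\Hess(h)$ is paved by affine spaces \cite{Tym}, so its integral cohomology is a subring of $A_h$. If $h(i)=i$, then $\omega_i=0$. If $h(i)>i$, then $\Hess(h)$ contains the $i$-th Schubert curve, on which $\omega_j$ has degree $-\delta_{ij}$. It follows that
\begin{equation}\label{eq:lattice}
P_h:=H^2(\Hess(h);\Z)=\bigoplus_{h(i)>i}\Z\omega_i .
\end{equation}

\section{Statement of the main theorems}\label{sec:main}

\begin{theo}\label{theo:main}
Let $h$ and $h'$ be Hessenberg functions on $[n]$ and $[n']$. The following are equivalent.
\begin{enumerate}
\item $\Hess(h)$ and $\Hess(h')$ are isomorphic varieties.
\item $\Hess(h)$ and $\Hess(h')$ are homotopy equivalent.
\item $H^*(\Hess(h);\Z)\cong H^*(\Hess(h');\Z)$.
\item $G_h$ and $G_{h'}$ are isomorphic after their isolated vertices are deleted.
\end{enumerate}
Moreover, if $h$ and $h'$ are connected and $h$ is not Peterson, then every isomorphism in \textup{(3)} has the form $x_i\mapsto\varepsilon x_{\sigma(i)}$, where $\varepsilon=\pm1$ and $\sigma:G_h\to G_{h'}$ is an isomorphism of graphs.
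\end{theo}

\begin{exam}
The functions $(2,4,6,6,6,6)$ and $(2,5,5,6,6,6)$ give the same Betti numbers. Each graph has exactly one vertex of degree $1$. Its neighbor has degree $3$ in the first graph and degree $4$ in the second, so the two varieties are not homotopy equivalent.
\end{exam}

\begin{rema}\label{rema:pet}
The last assertion of Theorem~\ref{theo:main} fails for $h=(2,3,3)$. There the cup product form on $H^2$ is proportional to $a^2+4ab+b^2$, which has infinitely many integral automorphisms.
\end{rema}

The proof also gives a result about smooth manifolds.

\begin{coro}\label{coro:ss}
Let $n\ge3$ and suppose that $h(j)\ge j+2$ for all $j\le n-2$. If
\[
H^*(\Hess(S,h);\Z)\cong H^*(\Hess(S',h');\Z)
\]
for some regular semisimple Hessenberg variety $\Hess(S',h')$ of type A, then $h'\in\{h,h^t\}$, and the two varieties are diffeomorphic.
\end{coro}

For our second result, let $\mathsf h_k$ be the complete symmetric polynomial of degree $k$, and put
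\[
M_h=\Q[x_1,\dots,x_n]/\big(\mathsf h_{h(j)-j+1}(x_1,\dots,x_j)\mid 1\le j\le n\big).
\]
This is the rational cohomology ring of Ding's Schubert variety $\{V_\bullet\mid V_j\subseteq\C^{h(j)}\}$ \cite{DMR}. In particular $M_h=\bigotimes_cM_{h_c}$. After reversing the variables, $M_h$ becomes the ring attached to $h^t$ in \cite{MT}. Since $A_h\cong A_{h^t}$, this change of convention is harmless.

To interpolate between $M_h$ and $A_h$, we define for $i\ge j$
\begin{equation}\label{eq:F}
F_{i,j}(q)=\sum_{k=1}^jx_k\,\frac{\prod_{l\le i,\ l\ne k}(x_k-qx_l)}{\prod_{l\le j,\ l\ne k}(x_k-x_l)}.
\end{equation}
Let $\Lambda$ be obtained from $\Q[q]$ by inverting $1+q+\dots+q^{k-1}$ for $2\le k\le n$.

\begin{theo}\label{theo:MT}
Let $h$ be any Hessenberg function.
\begin{enumerate}
\item The $F_{i,j}(q)$ are polynomials, and $\Lambda[x_1,\dots,x_n]/(F_{h(j),j}(q)\mid 1\le j\le n)$ is a free $\Lambda$-module of finite rank. Its fiber at $q=0$ is $M_h$, and its fiber at $q=1$ is $A_h$.
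\item $A_h\cong M_h$ if and only if every component of $G_h$ is a complete graph.
\end{enumerate}
\end{theo}

\begin{rema}
For Peterson functions the relations in (1) reduce to $\omega_i(x_i-qx_{i+1})=0$ and $\omega_n=0$. Up to conventions, this is the $q$-Klyachko algebra of Nadeau and Tewari \cite{NT}.
\end{rema}

\begin{rema}
Part (2) is an arithmetic statement. For $h=(2,3,3)$ the two rings become isomorphic over $\R$, because the form in Remark~\ref{rema:pet} is indefinite.
\end{rema}

\section{Recovering the graph from the Chern classes}\label{sec:edges}

Throughout this section $h$ is connected. We show that $A_h$ determines $G_h$ once the classes $x_i$ are known.

For a rooted tree $T$ with vertices in $[n]$, let $D_T$ be the product of $x_p-x_a$ over all pairs in which $p$ is the parent of $a$.

\begin{lemm}\label{lemm:tree}
Let $T$ have vertex set $U$ and root $u$. The sum of $\sigma(1/D_T)$ over all permutations $\sigma$ of $U\setminus\{u\}$ is a positive multiple of $\prod_{w\in U\setminus\{u\}}(x_u-x_w)^{-1}$.
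\end{lemm}

\begin{proof}
Suppose that some vertex $p$ has two children $a$ and $b$. The identity
\[
\frac1{(x_p-x_a)(x_p-x_b)}=\frac1{(x_p-x_a)(x_a-x_b)}+\frac1{(x_p-x_b)(x_b-x_a)}
\]
gives $1/D_T=1/D_{T'}+1/D_{T''}$, where $T'$ and $T''$ have a larger sum of depths than $T$. Repeating this, we write $1/D_T$ as a nonempty sum of terms belonging to paths that start at $u$. All such paths have the same symmetrization. Hence the symmetrizations for any two trees on $U$ rooted at $u$ are positive multiples of each other. Now take one of them to be the star.
\end{proof}

\begin{prop}\label{prop:edge}
The following hold in $A_h$.
\begin{enumerate}
\item $x_u^{n-1}\ne0$ for every $u$.
\item For $u\ne v$, the class $g_{uv}=x_u\prod_{w\ne u,v}(x_u-x_w)$ is nonzero if and only if $\{u,v\}$ is an edge of $G_h$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be a spanning tree of $G_h$ rooted at $u$. For $f$ homogeneous of degree $n-1$, put
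\[
\langle f\rangle_T=\sum_{\sigma\in S_n}\sigma(f/D_T).
\]
Up to sign, this is the integral over $\Flags(\C^n)$ of $f\prod(x_i-x_j)$, where the product runs over the non-edges of $T$. That product is divisible by $\beta_h$. So by \eqref{eq:ann}, $\langle f\rangle_T\ne0$ implies $f\ne0$ in $A_h$.

By Lemma~\ref{lemm:tree}, $\langle x_u^{n-1}\rangle_T$ is a positive multiple of $\sum_kx_k^{n-1}/\prod_{w\ne k}(x_k-x_w)=1$. This proves (1).

In $C[s]$ we have $\prod_w(s-x_w)=s^n$, and hence $(x_u-x_v)g_{uv}=nx_u^n=0$ in $C$. If $\{u,v\}$ is not an edge, then $x_u-x_v$ divides $\beta_h$, so $g_{uv}=0$ in $A_h$.

If $\{u,v\}$ is an edge, choose $T$ containing it. Deleting this edge leaves two trees, rooted at $u$ and at $v$. Let $U$ be the vertex set of the second, and put $p(s)=\prod_{w\in U}(s-x_w)$. Since $g_{uv}$ is symmetric in the variables other than $x_u$ and $x_v$, Lemma~\ref{lemm:tree} lets us replace both trees by stars. After cancellation, $\langle g_{uv}\rangle_T$ is a positive multiple of the $S_n$-symmetrization of
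\[
\frac{x_u\,p(x_u)}{(x_u-x_v)^2\,p'(x_v)}.
\]
Differentiating the partial fraction expansion of $1/p(s)$ gives
\[
\sum_{w\in U}\frac{x_u\,p(x_u)}{(x_u-x_w)^2\,p'(x_w)}=\frac{x_u\,p'(x_u)}{p(x_u)}=\sum_{w\in U}\frac{x_u}{x_u-x_w}.
\]
Each term on the right has symmetrization $n!/2$. Therefore $\langle g_{uv}\rangle_T>0$.
\end{proof}

\begin{coro}\label{coro:perm}
Let $h,h'$ be connected Hessenberg functions on $[n]$, and let $\sigma\in S_n$. Then $x_i\mapsto x_{\sigma(i)}$ defines an isomorphism $A_h\to A_{h'}$ if and only if $\sigma$ is an isomorphism $G_h\to G_{h'}$.
\end{coro}

\begin{proof}
Sufficiency follows from \eqref{eq:ann}, and necessity from Proposition~\ref{prop:edge}(2).
\end{proof}

A \textbf{leaf} is a vertex of degree $1$. Only $1$ and $n$ can be leaves of $G_h$.

\begin{lemm}\label{lemm:leaf}
Let $n\ge3$, suppose that $n$ is a leaf, and put $y=x_{n-1}$ and $z=x_n$. Then in $A_h$
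\[
z(y-z)=0,\qquad (y-z)^{n-1}=-nz^{n-1}\ne0 .
\]
\end{lemm}

\begin{proof}
The product $\prod_{w\le n-2}(z-x_w)$ divides $\beta_h$, and $z\prod_{w<n}(z-x_w)=0$ in $C$. This gives the first relation. In $C$ we also have $\mathsf h_{n-1}(y,z)=0$. As $yz=z^2$ in $A_h$, this reads $y^{n-1}=-(n-1)z^{n-1}$. Hence $(y-z)^{n-1}=y^{n-1}-z^{n-1}=-nz^{n-1}$, which is nonzero by Proposition~\ref{prop:edge}(1).
\end{proof}

\section{The quadratic relations}\label{sec:quadrics}

It remains to recognize the classes $x_i$ inside the abstract ring. For any $h$, let $L_h$ be the lattice dual to $P_h$, and let
\[
Q_h=\ker\big(\Sym^2(P_h\otimes\R)\to A_h\otimes\R\big).
\]
We regard $Q_h$ as a space of quadratic forms on $L_h\otimes\R$.

For the rest of this section $h$ is connected. Then $L_h=\{v\in\Z^n\mid\sum v_i=0\}$ is the root lattice of type $A_{n-1}$, and the basis dual to $\omega_1,\dots,\omega_{n-1}$ consists of the simple roots.

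Cut the sequence of indices $1,\dots,n-1$ after each $j$ with $h(j)=j+1$. We call the resulting intervals \textbf{blocks}. A block is a \textbf{bridge} if it has one element, and \textbf{large} otherwise. It is \textbf{terminal} if it contains $1$ or $n-1$, and \textbf{interior} otherwise. Thus $h$ is Peterson exactly when there is no large block, and $G_h$ has a leaf exactly when some terminal block is a bridge.

Since $f_{j+1,j}=\sum_{i\le j}\omega_i\alpha_i$, Theorem~\ref{theo:AHHM} shows that $Q_h$ consists of the forms
\[
q_t=\sum_{i=1}^{n-1}t_i\,\omega_i\alpha_i,\qquad t\in\R^{n-1}\text{ constant on each block}.
\]
We write $t_B$ for the value of $t$ on a block $B$. The forms $q_B=\sum_{i\in B}\omega_i\alpha_i$ are a basis of $Q_h$, and their sum is the standard form
\[
\eta=x_1^2+\dots+x_n^2 .
\]
The symmetric matrix $M$ of $q_t$ is tridiagonal, with
\begin{equation}\label{eq:matrix}
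M_{ii}=2t_i,\qquad M_{i,i+1}=-\tfrac12(t_i+t_{i+1}).
\end{equation}
Its principal submatrix on a block $B$ is $t_B$ times a positive definite Cartan matrix. We say that a form has signature $(p,m)$ if it has $p$ positive and $m$ negative eigenvalues.

\begin{lemm}\label{lemm:bridge}
Suppose that $h$ is not Peterson. If a nonzero $q_t\in Q_h$ is a product of two real linear forms, then it is a multiple of $\omega_j\alpha_j$ for a bridge $\{j\}$.
\end{lemm}

\begin{proof}
Both entries of the signature are at most $1$, so $t$ vanishes on every large block. Take a maximal interval of zeros of $t$ containing a large block. One of its ends $i$ is adjacent to an index $j$ with $t_j\ne0$. The interval has at least two elements, so $M_{ij}$ is the only nonzero entry of row $i$. Hence deleting the rows and columns $i$ and $j$ lowers the rank by exactly $2$. The remaining matrix must be zero, and so $t_k=0$ for all $k\ne j$.
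\end{proof}

Now let $B$ be a large block with $t_B>0$, and let $M'$ be the Schur complement of the principal submatrix on $B$. Its rows are indexed by the complement of $B$, and $q_t$ has signature $(|B|+p,m)$ when $M'$ has signature $(p,m)$. We have
\begin{equation}\label{eq:schur}
M'=M|_{B^c}-\Pi ,
\end{equation}
where $\Pi$ is positive semidefinite and is supported on the neighbors of $B$. A neighbor $i$ with $t_i=0$ has $\Pi_{ii}>0$.

For $q_t=q_B$, the matrix $\Pi$ on the neighbors is one quarter of a principal submatrix of the inverse Cartan matrix, so it is positive definite there. Thus, if there are at least two blocks, a large block satisfies
\begin{equation}\label{eq:signature}
q_B\text{ has signature }\begin{cases}(|B|,1)&\text{if $B$ is terminal,}\\ (|B|,2)&\text{if $B$ is interior.}\end{cases}
\end{equation}

\begin{lemm}\label{lemm:large}
Suppose that $G_h$ has no leaf and that there are at least two blocks. Let $B$ be a large block, and let $q_t\in Q_h$ have $t_B>0$ and signature $(|B|,m)$. Assume that $m\le1$ if $B$ is terminal, and that $m\le2$ if $B$ is interior. Then $q_t=t_Bq_B$.
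\end{lemm}

\begin{proof}
The matrix $M'$ is negative semidefinite of rank $m$. Consider the indices on one side of $B$, assuming there are any. They include a terminal block, which is large since there is no leaf. For an index $j$ on this side which is not the neighbor of $B$, row $j$ of $M'$ is given by \eqref{eq:matrix}. So $t_j\le0$. If $t_j=0$, semidefiniteness forces the whole row to vanish, so $t$ vanishes at the indices adjacent to $j$. Therefore either $t$ vanishes on this entire side, or $t$ is negative on its terminal block.

Suppose that $t$ is negative on a terminal block $E$. By \eqref{eq:schur}, $M'$ is negative definite on $E$. Hence $m\ge2$ and $B$ is interior. On the opposite side of $B$ choose an index $i$ with $t_i<0$ if there is one. Otherwise let $i$ be the neighbor of $B$ on that side, so that $t_i=0$ and $\Pi_{ii}>0$. As $i$ is not adjacent to $E$, \eqref{eq:schur} shows in both cases that $M'$ is negative definite on $E\cup\{i\}$. This gives $m\ge3$, a contradiction.
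\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proof}

We call an isomorphism $\varphi:A_h\to A_{h'}$ \textbf{integral} if $\varphi(P_h)=P_{h'}$. Such a map identifies $L_h$ with $L_{h'}$ and $Q_h$ with $Q_{h'}$, preserving signatures. Every isomorphism of integral cohomology rings gives an integral isomorphism.

We will twice use the following observation. If a positive definite even lattice is an orthogonal direct sum, then each vector of square length $2$ lies in one summand. Hence an irreducible root system formed by such vectors lies in one summand.

\begin{prop}\label{prop:key}
Let $h,h'$ be connected, with $h$ not Peterson, and let $\varphi:A_h\to A_{h'}$ be an integral isomorphism. Then $\varphi(x_i)=\varepsilon x_{\sigma(i)}$ for a sign $\varepsilon$ and an isomorphism $\sigma:G_h\to G_{h'}$.
\end{prop}

\begin{proof}
Comparing second Betti numbers and top degrees, we see that $h$ and $h'$ are defined on the same set $[n]$ and that $h'$ is not Peterson. By Corollary~\ref{coro:perm} it is enough to find a permutation $\sigma$ as stated. We use induction on $n\ge3$. The case $n=3$ is covered by Step 1.

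\medskip\noindent\emph{Step 1: neither graph has a leaf.}
The isometry group of $(L_h,\eta)$ is $\{\pm1\}\times S_n$, so it suffices to prove $\varphi(\eta)=\eta$. The number of blocks is $\dim Q_h=\dim Q_{h'}$. If it is $1$, then $\varphi(\eta)$ is a positive multiple of $\eta$, and comparing determinants gives the claim. So assume that there are at least two blocks.

By Lemma~\ref{lemm:bridge}, applied to $\varphi$ and $\varphi^{-1}$, the forms of the bridges of $h$ correspond bijectively, up to scalars, to those of the bridges of $h'$. Thus $\varphi$ is also invertible modulo their spans. A nonzero term of the determinant of this quotient map gives a bijection $B\mapsto B'$ between the large blocks of $h$ and of $h'$, such that $q_{B'}$ occurs in $\varphi(q_B)$ with a coefficient $c_B\ne0$.

The form $\varphi(q_B)$ is then definite on a subspace of dimension $|B'|$. By \eqref{eq:signature} we get $|B'|\le|B|$. The sizes of the large blocks have the same sum for $h$ and $h'$, so $|B'|=|B|$ for every $B$. If $c_B<0$, it follows that $|B|=2$ and that $\varphi(q_B)$ has signature $(2,2)$. In every case, therefore, $c_B^{-1}\varphi(q_B)$ has the same signature as $q_B$.

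If $B'$ is interior, Lemma~\ref{lemm:large} gives $\varphi(q_B)=c_Bq_{B'}$, and then $B$ is interior by \eqref{eq:signature}. Both functions have exactly two terminal large blocks, so the bijection matches these with each other. Lemma~\ref{lemm:large} now applies to them as well.

We have shown that $\varphi$ carries the basis $\{q_B\}$ of $Q_h$ to the corresponding basis of $Q_{h'}$, up to scalars. Each basis element is primitive in the symmetric square of the lattice, since some monomial $\omega_i\omega_{i\pm1}$ occurs in it with coefficient $-1$. So the scalars are $\pm1$. They are positive because $\varphi(\eta)$ is positive definite. Summing over the blocks gives $\varphi(\eta)=\eta$.

\medskip\noindent\emph{Step 2: leaves correspond to leaves.}
Now suppose that one of the graphs has a leaf, so that $n\ge4$. Replacing $\varphi$ by its inverse and $h$ by $h^t$ if necessary, we may assume that $n$ is a leaf of $G_h$. Put $y=x_{n-1}$ and $z=x_n$ in both rings. By Lemmas~\ref{lemm:leaf} and~\ref{lemm:bridge}, the form $\varphi(z)\varphi(y-z)$ is a multiple of $\omega_j\alpha_j$ for a bridge $\{j\}$ of $h'$. All these linear forms are primitive, so $\varphi$ sends $z$ and $y-z$ to $\pm\omega_j$ and $\pm\alpha_j$ in some order.

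We claim that $\{j\}$ is terminal. Suppose that it is interior. Then $n\ge5$, because $h'$ has a large block. The lattice $L_{h'}\cap\ker\omega_j$ is the direct sum of the two nonzero sublattices spanned by the simple roots with indices below $j$ and above $j$. By \eqref{eq:matrix} they are orthogonal for every form in $Q_{h'}$, in particular for $\varphi(\eta)$. So one of the lattices
\[
L_h\cap\ker z,\qquad K=L_h\cap\ker(y-z)
\]
is a nontrivial orthogonal direct sum for $\eta$.

The first lattice is spanned by an irreducible root system, so this is impossible for it. The second contains, as a primitive sublattice of corank one, the irreducible root lattice $K_0$ on the first $n-2$ coordinates. So $K_0$ would have to be a summand. But the orthogonal projection of $(-2,0,\dots,0,1,1)\in K$ to $K_0\otimes\R$ has second coordinate $2/(n-2)\notin\Z$. This proves the claim.

Replacing $h'$ by its transpose if necessary, we may assume that $j=n-1$. Lemma~\ref{lemm:leaf} now holds in both rings. If $\varphi$ exchanged $z$ and $y-z$ up to sign, we would get $z^{n-1}=\pm n^2z^{n-1}$, which is false. Hence
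\begin{equation}\label{eq:signs}
\varphi(z)=\delta z,\qquad\varphi(y-z)=\delta'(y-z),\qquad \delta,\delta'=\pm1,\qquad(\delta\delta')^{n-1}=1 .
\end{equation}

\medskip\noindent\emph{Step 3: removing the leaf.}
Let $\bar h$ and $\bar h'$ be the Hessenberg functions obtained by deleting the vertex $n$. They are connected and not Peterson. Setting $x_n=0$ in Theorem~\ref{theo:AHHM} gives $A_h/(z)=A_{\bar h}$, and likewise for $h'$. So $\varphi$ induces an integral isomorphism $A_{\bar h}\to A_{\bar h'}$. By induction, and after composing $\varphi$ with $x_i\mapsto-x_i$ if necessary, the induced map is $x_i\mapsto x_{\sigma(i)}$ for an isomorphism $\sigma:G_{\bar h}\to G_{\bar h'}$.

By \eqref{eq:signs} we have $x_{\sigma(n-1)}=\delta'x_{n-1}$ in $P_{\bar h'}$. Since $n-1\ge3$, this forces $\sigma(n-1)=n-1$ and $\delta'=1$. Thus $\sigma$ extends to an isomorphism $G_h\to G_{h'}$ fixing $n$. By Corollary~\ref{coro:perm}, $\psi=\sigma^{-1}\varphi$ is an integral automorphism of $A_h$. It has the form
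\[
\psi(x_i)=x_i+c_iz\quad(i<n),\qquad\psi(z)=\delta z,
\]
with $c_i\in\Z$ and $c_{n-1}=\delta-1$. The form
\[
\psi(\eta)-\eta=z\Big(2\sum_{i<n}c_ix_i+z\sum_{i<n}c_i^2\Big)
\]
belongs to $Q_h$. By Lemma~\ref{lemm:bridge} it is a multiple of $z(y-z)$, possibly zero. Hence $\sum_{i\le n-2}c_ix_i$ lies in the span of $y$ and $z$, which means that $c_1,\dots,c_{n-2}$ have a common value $c$. The relation $\sum\psi(x_i)=0$ now gives
\[
(n-2)c=2(1-\delta).
\]
If $\delta=-1$, then $n-2$ divides $4$, while $n$ is odd by \eqref{eq:signs}. This is impossible for $n\ge4$. So $\delta=1$ and $c=0$, and $\psi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and (4)$\Rightarrow$(1) follows from \eqref{eq:product} and \eqref{eq:graphs}. The last assertion is Proposition~\ref{prop:key}.

Assume (3), and let $\varphi:A_h\to A_{h'}$ be the resulting integral isomorphism. By \eqref{eq:product},
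\[
A_h=\bigotimes_cA_{h_c},\qquad L_h=\bigoplus_cL_{h_c},\qquad Q_h=\bigoplus_cQ_{h_c},
\]
where $c$ runs over the components with at least two vertices, and similarly for $h'$. Identify $L_{h'}$ with $L_h$ by means of $\varphi$. The decomposition of $L_{h'}$ is orthogonal for every form in $Q_{h'}=Q_h$, in particular for the sum of the standard forms on the $L_{h_c}$. So each irreducible root lattice $L_{h_c}$ lies in a single summand of $L_{h'}$. By symmetry the two decompositions coincide.

It follows that the components can be matched so that $\varphi$ restricts to integral isomorphisms $A_{h_c}\to A_{h'_c}$. If $h_c$ is not Peterson, Proposition~\ref{prop:key} gives $G_{h_c}\cong G_{h'_c}$. If $h_c$ is Peterson, the Betti numbers show that $h'_c=h_c$. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ss}]
By \cite{DMPS}, $\Hess(S,h)$ is smooth and has a paving by affine cells indexed by $S_n$. The dimension of the cell of $w$ is the number of edges $\{i<j\}$ of $G_h$ with $w(i)>w(j)$. Comparing Euler characteristics and $H^0$, we find that $h'$ is a connected function on $[n]$.

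Suppose that $w$ inverts exactly one edge of $G_h$. Then it has exactly one descent $i$. The hypothesis on $h$ gives $w(i-1)<w(i+1)$ and $w(i)<w(i+2)$ whenever these are defined, so $w$ is a simple transposition. Hence $b_2=n-1$. If we had $h'(j)=j+1$ for some $j\le n-2$, then the $3$-cycle $j\mapsto j+1\mapsto j+2\mapsto j$ would give a further cell of dimension $1$ for $h'$. So $h'$ satisfies the same hypothesis as $h$.

Both varieties contain all $n-1$ Schubert curves. As in \eqref{eq:lattice}, their groups $H^2(-;\Z)$ therefore have basis $\omega_1,\dots,\omega_{n-1}$. By Theorem~\ref{theo:AHHM}, the given isomorphism restricts, on the $\Q$-subalgebras generated by $H^2$, to an integral isomorphism $A_h\to A_{h'}$. Proposition~\ref{prop:key} and \eqref{eq:graphs} give $h'\in\{h,h^t\}$. Finally, the varieties $\Hess(S,h)$ form a smooth proper family over the connected space of matrices $S$, so their diffeomorphism type does not depend on $S$.
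\end{proof}

\section{The Mbirika--Tymoczko ring}\label{sec:MT}

\begin{proof}[Proof of Theorem~\ref{theo:MT}\textup{(1)}]
Put $p_j(s)=\prod_{l\le j}(s-x_l)$ and $r_i(s)=\prod_{l\le i}(s-qx_l)$. By \eqref{eq:F}, $(1-q)F_{i,j}(q)$ is the sum of the residues of $r_i/p_j$. In other words, it is the coefficient of $s^{-1}$ in the expansion of $r_i/p_j$ at infinity. This coefficient is a polynomial in $x$ and $q$ which vanishes at $q=1$. So $F_{i,j}(q)$ is a polynomial, homogeneous of degree $i-j+1$ in $x$. We also read off that
\[
F_{i,j}(0)=\mathsf h_{i-j+1}(x_1,\dots,x_j),\qquad F_{i,j}(1)=f_{i,j}.
\]

Fix $q\in\C$ with $q^k\ne1$ for $1\le k\le n$, and let $x\in\C^n$ be a common zero of the $F_{h(j),j}(q)$. We show by induction that $p_j$ divides $r_{h(j)}$. By the induction hypothesis, $r_{h(j)}/p_{j-1}$ is a polynomial. Its value at $x_j$ is $(1-q)F_{h(j),j}(q)=0$, as required. For $j=n$ we obtain an equality of multisets $\{x_l\}=\{qx_l\}$. By the choice of $q$, this forces $x=0$.

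Together with Theorem~\ref{theo:AHHM}, which covers $q=1$, this shows that every closed fiber over $\Lambda$ is an Artinian complete intersection, with degrees independent of the fiber. Each graded piece of our algebra is thus a finitely generated module over the principal ideal domain $\Lambda$ with constant fiber dimension. Hence it is free.
\end{proof}

The relation $x_1^{h(1)}=0$ holds in $M_h$. We show that, apart from flag varieties, it has no counterpart in $A_h$.

\begin{prop}\label{prop:nil}
Let $h$ be connected, with $m=h(1)<n$. Then $\ell^m\ne0$ for every nonzero $\ell\in A_h$ of degree $1$.
\end{prop}

\begin{proof}
Write $\ell=\sum a_ix_i$, where the $a_i\in\Q$ are not all equal. We use the restriction maps $A_h\to A_{h'}$ for $h'\le h$, together with \eqref{eq:product}.

Suppose first that $a_1=\dots=a_m$, and let $i\ge m$ be minimal with $a_{i+1}\ne a_1$. Restrict to the path on $\{i+1-m,\dots,i+1\}$. There $\ell$ becomes $(a_{i+1}-a_1)x_{i+1}$, whose $m$-th power is nonzero by Proposition~\ref{prop:edge}(1).

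Otherwise, restrict to the flag variety $\Flags(\C^m)$ given by the first $m$ vertices. After a permutation of the variables, $\ell$ is the pullback of a K\"ahler class from a partial flag variety of dimension $\#\{i<j\le m\mid a_i\ne a_j\}$. This dimension is at least $m$ unless all but one of $a_1,\dots,a_m$ are equal. So we may assume that exactly one of them, say $a=a_u$, is nonzero. If $m=2$ we may take $u=2$.

Now restrict to the Hessenberg function on $[m+1]$ whose graph is the complete graph on $[m]$ with the edge $\{m,m+1\}$ added. Put $y=x_m$ and $z=x_{m+1}$, so that $\ell=ax_u+bz$ with $b\in\Q$. By Lemma~\ref{lemm:leaf},
\[
yz=z^2,\qquad (y-z)^m=-(m+1)z^m\ne0 .
\]
If $u=m$, then
\[
\ell^m=\big(a(y-z)+(a+b)z\big)^m=\big((a+b)^m-(m+1)a^m\big)z^m .
\]
This is nonzero, because $m+1$ lies strictly between $1$ and $2^m$ and so is not the $m$-th power of a rational number.

There remains the case $u<m$ and $m\ge3$. By Corollary~\ref{coro:perm} we may take $u=1$. The product $\prod_{i<m}(x_i-z)$ in \eqref{eq:ann} is symmetric in $x_1,\dots,x_{m-1}$. So the composite $\pi=\partial_{m-2}\cdots\partial_1$ of divided difference operators acts on our ring, and it commutes with multiplication by $y$ and $z$. We have $\pi(x_1^k)=\mathsf h_{k-m+2}(x_1,\dots,x_{m-1})$ and
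\[
\sum_k\mathsf h_k(x_1,\dots,x_{m-1})s^k=(1-ys)(1-zs).
\]
Using $yz=z^2$, we obtain
\begin{align*}
\pi(\ell^m)&=a^{m-2}\Big(a^2-2m\,ab+\tfrac{m(m-1)}2\,b^2\Big)z^2,\\
\pi(x_1\ell^m)&=m\,a^{m-3}b\,\Big(a^2-(m-1)\,ab+\tfrac{(m-1)(m-2)}6\,b^2\Big)z^3 .
\end{align*}
Here $z^3\ne0$. Suppose that $\ell^m=0$. The first equation shows that $b\ne0$, so both quadratic factors vanish. Their difference gives $a=(m-1)b/3$. The first factor then equals $-(m-1)(m+2)b^2/18$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:MT}\textup{(2)}]
If all components are complete, both rings are the cohomology ring of the same product of flag varieties.

Otherwise, let $m$ be the least value of $h_c(1)$ over the components that are not complete. For a graded $\Q$-algebra $R$, let $d(R)$ be the dimension of the span of the elements $\ell$ of degree $1$ with $\ell^m=0$. If $\ell_1+\ell_2$ has this property in $R_1\otimes R_2$, then so do its projections $\ell_1$ and $\ell_2$. Hence $d(R_1\otimes R_2)=d(R_1)+d(R_2)$.

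The complete components contribute equally to $d(A_h)$ and $d(M_h)$. By Proposition~\ref{prop:nil}, the others contribute nothing to $d(A_h)$. One of them contributes at least $1$ to $d(M_h)$, through the relation $x_1^m=0$. So $d(A_h)<d(M_h)$.
\end{proof}

\section{Open questions}

Our arguments leave the following questions unanswered.

\begin{itemize}
\item Does the \emph{rational} cohomology ring already determine $\Hess(h)$? The proof of Theorem~\ref{theo:main} uses the lattice $P_h$ in an essential way. The real cohomology ring does not suffice, since it fails to distinguish $\Hess(2,3,3)$ from $\mathbb P^1\times\mathbb P^1$.

\item Does Corollary~\ref{coro:ss} hold for every connected $h$? By Theorem~\ref{theo:main} and its proof, it would be enough to characterize the $S_n$-invariant part of $H^2(\Hess(S,h);\Z)$ in terms of the ring structure.

\item Does Theorem~\ref{theo:main} extend to other Lie types? The presentation in \cite{AHMMS} describes the quadratic relations in general, but one needs a replacement for Proposition~\ref{prop:edge}.

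\item For which pairs $q,q'$ are the fibers of the family in Theorem~\ref{theo:MT} isomorphic?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHHM0} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The equivariant cohomology rings of regular nilpotent Hessenberg varieties in Lie type A: a research announcement}, arXiv:1411.3065.

\bibitem{AHHM} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019); arXiv:1512.09072.

\bibitem{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020).

\bibitem{AMMN} T. Abe, T. Maeno, S. Murai and Y. Numata, \emph{Solomon--Terao algebra of hyperplane arrangements}, arXiv:1802.04056.

\bibitem{AT} D. Anderson and J. Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra \textbf{323} (2010); arXiv:0710.3182.

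\bibitem{DMPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem{DHH} X. Deng, P. Hell and J. Huang, \emph{Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs}, SIAM J. Comput. \textbf{25} (1996).

\bibitem{DMR} M. Develin, J. L. Martin and V. Reiner, \emph{Classification of Ding's Schubert varieties: finer rook equivalence}, Canad. J. Math. \textbf{59} (2007).

\bibitem{ENHT} M. Enokizono, T. Horiguchi, T. Nagaoka and A. Tsuchiya, \emph{An additive basis for the cohomology rings of regular nilpotent Hessenberg varieties}, arXiv:1912.11763.

\bibitem{Haiman} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem{HHMPT} M. Harada, T. Horiguchi, S. Murai, M. Precup and J. Tymoczko, \emph{A filtration on the cohomology rings of regular nilpotent Hessenberg varieties}, arXiv:1912.12892.

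\bibitem{MS} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, in Toric Topology, Contemp. Math. \textbf{460} (2008).

\bibitem{MT} A. Mbirika and J. Tymoczko, \emph{Generalizing Tanisaki's ideal via ideals of truncated symmetric functions}, J. Algebraic Combin. \textbf{37} (2013).

\bibitem{McNulty} K. McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem{NT} P. Nadeau and V. Tewari, \emph{A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word identity}, preprint, 2021.

\bibitem{Papadima} S. Papadima, \emph{Rigidity properties of compact Lie groups modulo maximal tori}, Math. Ann. \textbf{275} (1986).

\bibitem{Petrov} F. Petrov, \emph{Combinatorial and probabilistic formulae for divided symmetrization}, Discrete Math. \textbf{341} (2018).

\bibitem{Postnikov} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

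\bibitem{RS} E. Richmond and W. Slofstra, \emph{The isomorphism problem for Schubert varieties}, preprint, 2021.

\bibitem{Tym} J. Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. \textbf{128} (2006).

\end{thebibliography}

\end{document}
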